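# The finite Askey scheme as Clebsch–Gordan coefficients: a proof by linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé, Poulain d'Andecy and Vinet proved that every finite family of the ($q$-)Askey scheme gives the Clebsch–Gordan coefficients of an explicit generalized coproduct on the oscillator algebra, on $\mathfrak{sl}_2$, or on a $q$-deformation of one of these. We give one short proof for all eleven families. It consists of four applications of the formula for linear interpolation. It takes no limits and uses no property of the polynomials other than their defining series.

## 1. Introduction

The Clebsch–Gordan coefficients of $\mathfrak{sl}_2$ are dual Hahn polynomials [Ko]. Crampé, Poulain d'Andecy and Vinet [CPV] showed that every finite family of the ($q$-)Askey scheme arises in the same way from a homomorphism of the form

$$\Delta(E)=x\,(E\otimes1)+y\,(1\otimes E),\qquad \Delta(F)=x'(F\otimes1)+y'(1\otimes F).$$

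The coefficients are explicit rational functions of Cartan and central elements, and $\Delta$ need not be coassociative. This two-term form is the substance of the theorem, since a module structure can be transported along any invertible change of basis.

### Previous proofs

The proof in [CPV] rests on a pair of contiguity relations for each of five families. The other six families are reached by limits, with the details for five of them left to the reader. Orthogonality, which makes the coupled vectors a basis, is quoted from [KLS]. I know three routes to the contiguity relations.

1. Crampé, Morey, Vinet and Zaimi [CMVZ], the source used in [CPV], start from the three-term recurrence. They derive constraints on its coefficients and solve them family by family. Oste and Van der Jeugt [OV] had treated the (dual) Hahn and Racah cases similarly.
2. Kalnins and Miller [KM] gave the corresponding pair of relations for Askey–Wilson polynomials. The second is the first with the parameters permuted, so it follows from the first by Sears' transformation.
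3. Odake and Sasaki [OS] gave the relations for all finite families, with degree and variable exchanged. Odake's proof [O] is the most direct one I know. It checks one relation term by term. It deduces the other from the known second-order difference equation and a factorization of that equation for each family.

### What is new

The theorem is that of [CPV], and the contribution here is the proof.

- All the families are described by one identity, (2) below. A single computation covers them, for $q=1$ and $q\ne1$ together.
- The recurrence, the difference equation, its factorization, transformation formulas and orthogonality are not needed. We compute $\Delta(E)$ and $\Delta(F)$ directly on the terms of the series.
- The coupled vectors form a basis by triangularity, under explicit conditions on the parameters.

Section 3 proves the Clebsch–Gordan decomposition and cites nothing. Section 4 deduces that $\Delta$ is a homomorphism into a localization of the tensor square, a point treated informally in [CPV].

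The idea of using a basis in which an operator is bidiagonal is familiar from Terwilliger's split bases [T] and the Newton bases of [VZ, VS]. There it is applied to the second-order operator, and here to the first-order operators. Step 2 below is the termwise check of [O], written uniformly.

## 2. The theorem

Let $q=1$, or let $q\in\mathbb C^\times$ be not a root of unity, with a fixed logarithm. Put

$$[x]=x,\quad \varepsilon=-1\quad(q=1),\qquad\qquad [x]=\frac{1-q^x}{1-q},\quad \varepsilon=1-q\quad(q\neq1).$$

Let $\binom ab_q=\frac{[a]!}{[b]!\,[a-b]!}$ for $0\le b\le a$, and let it be $0$ otherwise. Call a function *affine* if it has the form $x\mapsto A+B[x]$.

### The algebras

For $q=1$, the algebra $\mathcal A$ has generators $E,F,H$ with $[H,E]=2E$ and $[H,F]=-2F$. For $q\ne1$, it has generators $E,F,K^{\pm1}$ with $KE=qEK$ and $FK=qKF$. In each case there is one more relation.

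| $\mathcal A$ | last relation | $G_\lambda(x)$ |
|---|---|---|
| $osc$ | $EF-FE=1$ | $1$ |
| $\mathfrak{sl}_2$ | $EF-FE=H+1+s$ | $x+\lambda+s$ |
| $osc_q$ | $qEF-FE=q-1$ | $1$ |
| $U_q$ | $qEF-FE=(q-1)(1-sqK^2)$ | $1-sq^{x+\lambda}$ |

As in [CPV], $s$ is a fixed constant. The value $s=-1$ gives $U(\mathfrak{sl}_2)$. The value $s=q^{-1}$ gives $U_q(\mathfrak{sl}_2)$, whose usual lowering generator is a multiple of $K^{-1}F$.

The Verma module $M_\lambda$ has basis $|n\rangle$, $n\ge0$, with $K=q^{H/2}$ and

$$H|n\rangle=(\lambda+2n)|n\rangle,\qquad E|n\rangle=|n+1\rangle,\qquad F|n\rangle=\varepsilon[n]G_\lambda(n)|n-1\rangle. \tag{1}$$

Fix $\lambda_1,\lambda_2$ and put $G=G_{\lambda_1+\lambda_2}$. Thus:

- for $osc$ and $osc_q$, $G=1$;
- for $\mathfrak{sl}_2$, $G(x)=x+\gamma$, where $\gamma=\lambda_1+\lambda_2+s$;
- for $U_q$, $G(x)=1-\gamma q^x$, where $\gamma=sq^{\lambda_1+\lambda_2}$.

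### The families

To each family we attach an algebra and three functions.

| family | $\mathcal A$ | $T(x)$ | $U(x)$ | $V(x)$ |
|---|---|---|---|---|
| Racah | $\mathfrak{sl}_2$ | $x+\alpha+\beta+1$ | $(x+\alpha+1)(x+\beta+\gamma+1)$ | $(\beta-x)(x+\gamma-\alpha)$ |
| dual Hahn | $\mathfrak{sl}_2$ | $1$ | $x+\alpha+1$ | $x+\gamma-\alpha$ |
| Hahn | $osc$ | $x+\alpha+\beta+1$ | $x+\alpha+1$ | $\beta-x$ |
| Krawtchouk | $osc$ | $1$ | $p$ | $1-p$ |
| $q$-Racah | $U_q$ | $1-\alpha\beta q^{x+1}$ | $(1-\alpha q^{x+1})(1-\beta\gamma q^{x+1})$ | $q(1-\beta q^{-x})(\alpha-\gamma q^x)$ |
| dual $q$-Hahn | $U_q$ | $1$ | $1-\alpha q^{x+1}$ | $q(\alpha-\gamma q^x)$ |
| dual $q$-Krawtchouk | $U_q$ | $1$ | $1$ | $-\gamma q^{x+1}$ |
| $q$-Hahn | $osc_q$ | $1-\alpha\beta q^{x+1}$ | $1-\alpha q^{x+1}$ | $\alpha q(1-\beta q^{-x})$ |
| affine $q$-Krawtchouk | $osc_q$ | $1$ | $1-\alpha q^{x+1}$ | $\alpha q$ |
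| $q$-Krawtchouk | $osc_q$ | $1+pq^x$ | $1$ | $pq^{-x}$ |
| quantum $q$-Krawtchouk | $osc_q$ | $pq^x$ | $q^x$ | $pq^{-x}-1$ |

The computation will use only two facts about this table. The functions $T$ and $G$ are affine, and, as one sees by multiplying out,

$$T(n-m)\,G(n+m+1)=U(n)+q^nV(m). \tag{2}$$

For $0\le n,k\le N$ define

$$P_n(k,N)=\binom Nn_q\ \sum_{j=0}^{k}\ \prod_{i=0}^{j-1}\frac{q\,[i-n]\,[i-k]\;T(i+n-N)\,G(i+k)}{[i+1]\,[i-N]\;U(i)} . \tag{3}$$

The sum is the defining series of the named family, written through its term ratios. For example, the $q$-Racah row gives

$${}_4\phi_3\!\left({q^{-n},\ \alpha\beta q^{n-N+1},\ q^{-k},\ \gamma q^k\atop \alpha q,\ \beta\gamma q,\ q^{-N}};\,q,q\right).$$

All eleven series are listed in Section 5. We assume that, for integers $x$,

$$T(x)\ne0\ \ (\text{all }x),\qquad U(x)\ne0\ \ (x\ge0),\qquad G_{\lambda_1}(x)\,G_{\lambda_2}(x)\,G(x)\ne0\ \ (x\ge1). \tag{4}$$

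The condition on $G$ is necessary for the coupled vectors to be independent, as Step 1 will show. The other conditions say that the denominators in (3) and in (5) below do not vanish.

### The coproduct

Write $|n,m\rangle=|n\rangle\otimes|m\rangle$ in $M_{\lambda_1}\otimes M_{\lambda_2}$. Write $E_1=E\otimes1$, $E_2=1\otimes E$, and so on. Let $\nu_a=(H_a-\lambda_a)/2$, so that $\nu_1$ and $\nu_2$ act on $|n,m\rangle$ as $n$ and $m$. Put $\Delta(H)=H_1+H_2$ or $\Delta(K)=K_1K_2$, and

$$\begin{aligned}
\Delta(E)&=\frac1{T(\nu_1-\nu_2)}\Bigl(T(\nu_1)\,E_1+q^{\nu_1}T(-\nu_2)\,E_2\Bigr),\\
\Delta(F)&=\frac1{T(\nu_1-\nu_2)}\left(\frac{U(\nu_1)}{G_{\lambda_1}(\nu_1+1)}\,F_1+\frac{q^{\nu_1}V(\nu_2)}{G_{\lambda_2}(\nu_2+1)}\,F_2\right).
\end{aligned}\tag{5}$$

For the families worked out in [CPV, §§4–5], these are the coproducts given there. The element called $D$ there is $2T(\nu_1-\nu_2)$ for $q=1$, and $T(\nu_1-\nu_2)$ otherwise.

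**Theorem.** *Take any row of the table and assume (4). Then $\Delta$ defines a homomorphism $\mathcal A\to\operatorname{End}(M_{\lambda_1}\otimes M_{\lambda_2})$, and*

$$M_{\lambda_1}\otimes M_{\lambda_2}\cong\bigoplus_{k\ge0}M_{\lambda_1+\lambda_2+2k}.$$

*The basis vector $|N-k\rangle$ of the $k$-th summand corresponds to*

$$w_{k,N}=\sum_{n=0}^N P_n(k,N)\,|n,N-n\rangle .$$

## 3. Proof of the theorem

Every affine function $L$ satisfies the interpolation formula

$$[c-a]\,L(b)=[b-a]\,L(c)+q^{b-a}[c-b]\,L(a)\qquad(a,b,c\in\mathbb Z). \tag{6}$$

Indeed, (6) is clear for $L=1$ and for $L(x)=[x-a]$, and these two functions span the affine ones.

Write vectors as $v=\sum v(n,m)|n,m\rangle$, with $v(n,m)=0$ if $n<0$ or $m<0$. Put $\mathcal E=\Delta(E)$ and $\mathcal F=\varepsilon^{-1}\Delta(F)$. By (1) and (5),

$$T(n-m)\,(\mathcal Ev)(n,m)=T(n)\,v(n-1,m)+q^nT(-m)\,v(n,m-1), \tag{7}$$

$$T(n-m)\,(\mathcal Fv)(n,m)=[n+1]U(n)\,v(n+1,m)+q^n[m+1]V(m)\,v(n,m+1). \tag{8}$$

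### Step 1. The vectors $w_{k,N}$ form a basis

Separate each term of (3) into a factor that does not involve $k$ and a factor that involves neither $n$ nor $N$. With $m=N-n$, and using $[-x]=-q^{-x}[x]$, these factors are

$$u_j(n,m)=q^{jm}\binom{n+m-j}{m}_q\ \prod_{i=0}^{j-1}T(i-m),\qquad c_{k,j}=\prod_{i=0}^{j-1}\frac{q\,[i-k]\,G(i+k)}{[i+1]\,U(i)} .$$

Hence

$$w_{k,N}=\sum_{j=0}^kc_{k,j}\,u_{j,N},\qquad\text{where}\quad u_{j,N}=\sum_{n+m=N}u_j(n,m)\,|n,m\rangle .$$

We have $u_j(n,m)=0$ for $n<j$. By (4), $u_j(j,m)\ne0$ and $c_{k,k}\ne0$. So for each $N$ the two transitions, from the $|n,N-n\rangle$ to the $u_{j,N}$ and from these to the $w_{k,N}$, are triangular and invertible.

### Step 2. The action of $\mathcal E$ on $u_{j,N}$

We claim that, for $0\le j\le N$,

$$\mathcal Eu_{j,N}=u_{j,N+1}. \tag{9}$$

Compare coefficients at $(n,m)$ with $n+m=N+1$, and put $r=n-j$. If $r<0$, both sides vanish. Otherwise $r+m\geq1$, and the definition of $u_j$ gives

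$$u_j(n-1,m)=\frac{[r]}{[r+m]}\,u_j(n,m),\qquad T(-m)\,u_j(n,m-1)=\frac{q^{-j}[m]\,T(j-m)}{[r+m]}\,u_j(n,m).$$

By (7), the claim reduces to

$$[r+m]\,T(n-m)=[r]\,T(n)+q^r[m]\,T(j-m).$$

This is (6) for $T$ at $(a,b,c)=(j-m,\ n-m,\ n)$.

### Step 3. The action of $\mathcal F$ on $u_{j,N}$

We claim that, for $0\le j\le N$,

$$\mathcal Fu_{j,N}=[N-j]\,G(N+j)\,u_{j,N-1}+q^{N-j}[j]\,U(j-1)\,u_{j-1,N-1}, \tag{10}$$

where the last term is absent if $j=0$. Compare coefficients at $(n,m)$ with $n+m=N-1$.

For $j=0$ we have $[n+1]u_0(n+1,m)=[m+1]u_0(n,m+1)=[N]u_0(n,m)$, so the claim follows from (8) and (2).

Let $j\ge1$ and put $r=n+1-j$. If $r<0$, all terms vanish. Otherwise put $t=T(j-1-m)$ and $z=q^mu_{j-1}(n,m)$. The definition of $u_j$ gives

$$\begin{aligned}
u_j(n+1,m)&=tz,\\
[N-j]\,u_j(n,m)&=[r]\,tz,\\
[m+1]\,u_j(n,m+1)&=q^j[r]\,T(-m-1)\,z=\bigl([n+1]\,t-[j]\,T(n-m)\bigr)z .
\end{aligned}$$

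The last equality is (6) for $T$ at $(-m-1,\ j-1-m,\ n-m)$. Substitute into (8), use (2), and divide by $T(n-m)$. This gives the first line of

$$\begin{aligned}
(\mathcal Fu_{j,N})(n,m)&=[n+1]\,G(N)\,tz-q^n[j]\,V(m)\,z\\
&=\bigl([n+1]\,G(N)-q^r[j]\,G(j+m)\bigr)\,tz+q^r[j]\,U(j-1)\,z\\
&=G(N+j)\,[r]\,tz+q^r[j]\,U(j-1)\,z .
\end{aligned}$$

The second line uses (2) at $(j-1,m)$, which reads $q^{j-1}V(m)=t\,G(j+m)-U(j-1)$. The third is (6) for $G$ at $(j+m,\ N,\ N+j)$. Since $[r]tz=[N-j]u_j(n,m)$ and $q^rz=q^{N-j}u_{j-1}(n,m)$, this proves (10).

### Step 4. Summing over $j$

By (9), $\mathcal Ew_{k,N}=w_{k,N+1}$. For $\mathcal F$, note that

$$[j+1]\,U(j)\,c_{k,j+1}=q\,[j-k]\,G(j+k)\,c_{k,j},$$

and in particular $c_{k,k+1}=0$. So (10) gives

$$\begin{aligned}
\mathcal Fw_{k,N}&=\sum_{j=0}^k\Bigl([N-j]\,G(N+j)+q^{N-j}[j-k]\,G(j+k)\Bigr)c_{k,j}\,u_{j,N-1}\\
&=[N-k]\,G(N+k)\,w_{k,N-1},
\end{aligned}$$

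by (6) for $G$ at $(j+k,\ N+k,\ N+j)$. For $N=k$ the result is $0$.

Finally, $G(N+k)=G_{\lambda_1+\lambda_2+2k}(N-k)$, and $H_1+H_2$ acts on $w_{k,N}$ as $\lambda_1+\lambda_2+2N$. So in the basis $w_{k,N}$, the images of the generators under $\Delta$ are exactly the operators (1) on $\bigoplus_kM_{\lambda_1+\lambda_2+2k}$. In particular they satisfy the relations of $\mathcal A$. ∎

## 4. Two consequences

### The universal coproduct

To read (5) without reference to modules, we follow [CPV] and replace $\lambda$ by a central element $X$.

- For $q=1$, $X$ stands for $\lambda$, and $\nu=(H-X)/2$.
- For $q\ne1$, $X$ stands for $q^{-\lambda/2}$, and $q^\nu=XK$. For $U_q$ we take $X$ invertible.

Let $\hat{\mathcal A}$ be $\mathcal A$ with $X$ adjoined, subject to $EF=\varepsilon[\nu]G_\lambda(\nu)$. It acts on every $M_\lambda$.

For $osc$ and $osc_q$, this relation says that $X$ is the Casimir element $2EF+H$ or $(1-EF)K^{-1}$, so $\hat{\mathcal A}=\mathcal A$. In the other two cases it is a quadratic equation for $X$. For $U(\mathfrak{sl}_2)$ it is $X(X-2)=4EF+H^2-2H$, as in [CPV].

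Let $\mathcal B$ be obtained from $\hat{\mathcal A}\otimes\hat{\mathcal A}$ by inverting the denominators in (5) and their shifts under $\nu_a\mapsto\nu_a+i$, $i\in\mathbb Z$. Here $q^{\nu_2}$ counts as a denominator if $q^{-\nu_2}$ occurs.

**Corollary 1.** *The formulas for $\Delta$ define a homomorphism $\mathcal A\to\mathcal B$. The parameters $\alpha,\beta,p$ may be scalars or central elements of $\hat{\mathcal A}\otimes\hat{\mathcal A}$.*

*Proof.* The commutation relations with $H$ or $K$ are clear. Substitute (5) into the last relation of $\mathcal A$. Move each $E_a$ and $F_a$ to the right of the coefficients, which only shifts $\nu_a$. Then express $E_aF_a$ and $F_aE_a$ through $X_a$ and $H_a$ (or $K_a$). The difference of the two sides becomes

$$f_0+f_+E_1F_2+f_-F_1E_2 .$$

Here $f_0,f_\pm$ are rational functions of the commuting variables $X_a$, $H_a$ (or $K_a$), $\alpha,\beta,p$, with denominators that are invertible in $\mathcal B$.

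By the Theorem, this expression acts as zero on $M_{\lambda_1}\otimes M_{\lambda_2}$ for all numerical parameters satisfying (4). Its three terms shift $(n,m)$ differently, and $F|n\rangle\neq0$ for $n\geq1$. So $f_0$ and $f_\pm$ vanish at $(\nu_1,\nu_2)=(n,m)$ for all $n,m\ge1$ and all such parameters. These points are Zariski dense, because (4) removes only countably many hypersurfaces and $n\mapsto[n]$ is injective. Hence $f_0=f_\pm=0$ identically. ∎

In particular, (5) defines a representation whenever its own denominators do not vanish. In the Krawtchouk case nothing needs to be inverted, and $\mathcal B=\mathcal A\otimes\mathcal A$.

### Orthogonality

Orthogonality was not used above. It follows by the adjointness argument of [KM].

**Corollary 2.** *Assume (4), and put*

$$\Omega(n,m)=T(n-m)\prod_{i=1}^n\frac{[i]\,U(i-1)}{T(i)}\ \prod_{i=1}^m\frac{[i]\,V(i-1)}{T(-i)} .$$

*Then $\sum_{n=0}^N\Omega(n,N-n)\,P_n(k,N)\,P_n(l,N)=0$ for $0\le k<l\le N$.*

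*Proof.* By (7) and (8), the bilinear form $\langle v,v'\rangle=\sum\Omega(n,m)\,v(n,m)\,v'(n,m)$ satisfies $\langle\mathcal Ev,v'\rangle=\langle v,\mathcal Fv'\rangle$. Hence $\langle w_{k,N},w_{l,N}\rangle=\langle w_{k,k},\mathcal F^{N-k}w_{l,N}\rangle$. This is $0$ because $N-k>N-l$. ∎

## 5. Dictionary with the standard notation

The sum in (3) is

$${}_{d+2}F_{d+1}\!\left({-n,\,-k,\,\mathbf a\atop -N,\,\mathbf b};\,\zeta\right)\qquad\text{or}\qquad{}_{d+2}\phi_{d+1}\!\left({q^{-n},\,q^{-k},\,\mathbf a\atop q^{-N},\,\mathbf b};\,q,\zeta\right),$$

where the lists $\mathbf a,\mathbf b$ of length $d$ are read off from $T$, $G$ and $U$.

| family | $\mathbf a$ | $\mathbf b$ | $\zeta$ |
|---|---|---|---|
| Racah | $n-N+\alpha+\beta+1,\ k+\gamma$ | $\alpha+1,\ \beta+\gamma+1$ | $1$ |
| dual Hahn | $k+\gamma$ | $\alpha+1$ | $1$ |
| Hahn | $n-N+\alpha+\beta+1$ | $\alpha+1$ | $1$ |
| Krawtchouk | none | none | $1/p$ |
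| $q$-Racah | $\alpha\beta q^{n-N+1},\ \gamma q^k$ | $\alpha q,\ \beta\gamma q$ | $q$ |
| dual $q$-Hahn | $\gamma q^k$ | $\alpha q$ | $q$ |
| dual $q$-Krawtchouk | $\gamma q^k$ | $0$ | $q$ |
| $q$-Hahn | $\alpha\beta q^{n-N+1}$ | $\alpha q$ | $q$ |
| affine $q$-Krawtchouk | $0$ | $\alpha q$ | $q$ |
| $q$-Krawtchouk | $-pq^{n-N}$ | $0$ | $q$ |
| quantum $q$-Krawtchouk | none | none | $pq^{n-N+1}$ |

For each $N$ these are, after renaming parameters, the definitions of the eleven finite discrete families in [KLS, Chapters 9 and 14]. The normalization is that of [CPV]. For dual Hahn polynomials, [CPV] write $\alpha+\beta+1$ for our $\gamma$. The series displayed in their §4.2 has an extra $-N$ in this parameter, a misprint that does not occur in their §2.

**The usual coproducts.** In the dual Hahn row take $s=-1$ and $\alpha=\lambda_1-1$. Then (5) becomes $E_1+E_2$ and $F_1+F_2$. In the dual $q$-Hahn row take $s=q^{-1}$ and $\alpha=q^{\lambda_1-1}$. Then (5), conjugated by $q^{\lambda_1\nu_2/2}$, becomes $E_1+K_1E_2$ and $F_1+K_1F_2$.

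**A twelfth family.** The list in [OS] also contains the dual quantum $q$-Krawtchouk polynomials ${}_2\phi_1(q^{-n},q^{-k};q^{-N};q,pq^{k+1})$, which are not listed in [KLS] or [CPV]. Section 3 covers them unchanged. Take the algebra with last relation $qEF-FE=q(q-1)K^2$, for which $G_\lambda(x)=q^{x+\lambda}$. With $\gamma=q^{\lambda_1+\lambda_2}$, identity (2) holds for

$$T=1,\qquad U(x)=\gamma q^x/p,\qquad V(x)=\gamma\,(q^{x+1}-1/p).$$
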